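\documentclass[a4paper,11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}

\declaretheorem[name=Theorem]{theorem}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}
\declaretheorem[name=Corollary,sibling=theorem]{corollary}
\declaretheorem[name=Claim,sibling=theorem]{claim}
\declaretheorem[name=Remark,sibling=theorem,style=remark]{remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\edmc}{$d$-\textsc{EDMC}}

\title{Compressing Euclidean Distance Matrix Completion:\\ A Short Proof via the Independence Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $d$-Euclidean Distance Matrix Completion problem (\edmc) asks whether the specified entries of a partial matrix are squared distances between points of $\R^d$. Fomin, Golovach, Ramanujan, and Saurabh proved that a matrix with no $t\times t$ block of unspecified entries can be compressed, in polynomial time, to an equivalent principal submatrix with $(d+1)^{\Oh(t^2)}$ rows. We give a short, self-contained proof that uses one binary tree and Gaussian elimination. The proof also strengthens the theorem in two ways.
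\begin{enumerate}
\item The number of rows drops to $(d+1)^{\Oh(t)}$, and it is polynomial in $t$ for every fixed $d$.
\item It is enough that the graph of specified entries has no independent set of size $2t$.
\end{enumerate}
\end{abstract}

\section{Introduction}

Suppose that we are told some of the pairwise distances between $n$ points and wish to know whether such points exist in $\R^d$. Formally, an instance of \edmc{} consists of a positive integer $d$ and a symmetric $n\times n$ matrix $M=(m_{uv})$ with zero diagonal, each of whose other entries is either a nonnegative real or \emph{unspecified}. It is a yes-instance if there are $p_1,\dots,p_n\in\R^d$ with $\|p_u-p_v\|^2=m_{uv}$ whenever $m_{uv}$ is specified. The points may coincide or be otherwise degenerate.

The problem is strongly NP-hard even on the line~\cite{Saxe}, but it is easy when no entry is missing. Fomin, Golovach, Ramanujan, and Saurabh~\cite{FGRS} studied how far this tractability extends. In their terminology, $M$ \emph{excludes a $t$-block pattern} if there are no disjoint sets of $t$ row indices and $t$ column indices for which all $t^2$ entries are unspecified. Their main theorem, the compression for $K_{t,t}$-free complements, states that in polynomial time such an instance can be either solved or replaced by an \emph{equivalent} principal submatrix (one with the same answer) that has $(d+1)^{\Oh(t^2)}$ rows.\footnote{Like~\cite{FGRS}, we measure time in the real RAM model. Our compression uses only the four arithmetic operations and comparisons.} We address the following question.

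\begin{center}
\fbox{\parbox{0.85\linewidth}{\centering How little is needed, in hypotheses and in tools, for this compression?}}
\end{center}

\subsection{Our results and methods}

The \emph{underlying graph} $G$ of $M$ has vertex set $V=\{1,\dots,n\}$ and an edge $uv$ for each specified entry $m_{uv}$ with $u\neq v$. The only property of $G$ that we use is a bound on the size of its independent sets.

\begin{restatable}[Compression for bounded independence number]{theorem}{mainThm}\label{thm:main}
Let $(M,d)$ be an instance of \edmc{} whose underlying graph has independence number at most $\alpha$. In time $n^{\Oh(1)}$, one can either conclude that $(M,d)$ is a no-instance or find an equivalent instance $(M',d)$, where $M'$ is a principal submatrix of $M$ with at most
\[
\binom{d+\alpha+1}{\alpha}^{2}+1
\]
rows. In particular, if $M$ excludes a $t$-block pattern, then $M'$ has at most $\binom{d+2t}{2t-1}^2+1=(d+1)^{\Oh(t)}$ rows.
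\end{restatable}

The polynomial bounding the running time does not depend on $d$, $\alpha$, or $t$, and the algorithm need not know $\alpha$ or $t$. Thus Theorem~\ref{thm:main} contains the theorem of~\cite{FGRS}. For fixed $d$, it replaces $2^{\Oh(t^2)}$ rows by $\Oh(t^{2d+2})$. It also improves the running time $2^{(d+1)^{\Oh(t^2)}}+n^{\Oh(1)}$ obtained there.

\begin{restatable}{corollary}{fptCor}\label{cor:fpt}
An instance of \edmc{} whose underlying graph has independence number at most $\alpha$ can be decided in time $2^{(d+1)^{\Oh(\alpha)}}+n^{\Oh(1)}$. For matrices excluding a $t$-block pattern, the time is $2^{(d+1)^{\Oh(t)}}+n^{\Oh(1)}$.
\end{restatable}

\begin{remark}[Scope of Theorem~\ref{thm:main}]
Our hypothesis is strictly weaker than excluding a block pattern: two disjoint large cliques have independence number two but leave a large block unspecified. It also covers the two other settings compressed in~\cite{FGRS}. If each row has at most $\Delta$ unspecified entries, we may take $\alpha=\Delta+1$. If $k$ cliques cover the edges of $G$, we may take $\alpha=k$ after deleting isolated vertices. The bounds $(d+1)(\Delta+1)^2$ and $(d+1)k^2$ proved in~\cite{FGRS} for these special cases are smaller than our general bound. We do not reprove them, nor the separate result of~\cite{FGRS} on fill-in.
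\end{remark}

We now compare the two proofs. The proof in~\cite{FGRS} deletes one irrelevant vertex at a time. To find it, the authors take a large clique provided by Ramsey's theorem, remove $t$ successive metric bases, bound the number of vertices with a non-neighbor in each basis, and mark a further basis for every such vertex. A geometric argument with three cases then shows that an unmarked vertex of the clique can be restored after deletion.

Our proof selects the rows to keep directly, in two steps.
\begin{itemize}
\item We insert the vertices into a binary tree that branches on adjacency, skipping each vertex that is forced to be an affine combination of its neighbors on its search path. The dimension bounds the number of right turns and $\alpha$ bounds the number of left turns. Hence the set $S$ of inserted vertices is small.
\item Every point is now a known combination of the points of $S$, so every distance constraint is a \emph{linear} equation in the Gram matrix of $S$. We keep a basis of these equations.
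\end{itemize}
In particular, we never have to prove that any given vertex is irrelevant. A dimension count takes the place of the marking scheme and of the case analysis.

\subsection{Related work}

The closest work is~\cite{FGRS}, to which we owe the problem and the idea of combining a Ramsey argument with affine bases of cliques. The correspondence between distances and Gram matrices in Lemma~\ref{lem:clique} is due to Schoenberg~\cite{Schoenberg} and to Young and Householder~\cite{YH}. Ding, Krislock, Qian, and Wolkowicz~\cite{DKQW} and Krislock and Wolkowicz~\cite{KW} used cliques to rewrite distance constraints in terms of a smaller Gram matrix. This technique is called facial reduction, and our substitution is an elementary instance of it.

Splitting a graph recursively into neighbors and non-neighbors is the argument of Erd\H{o}s and Szekeres~\cite{ES} for Ramsey's theorem; see Boppana and Halld\'orsson~\cite{BH} for its algorithmic form. Keeping a linear basis of a system of low-degree constraints is the sparsification method of Jansen and Pieterse~\cite{JP}. Our contribution is to prune the Erd\H{o}s--Szekeres tree by affine dependence, which leaves few enough variables for this sparsification to apply. The proof of Theorem~\ref{thm:main} does not invoke any of these results.

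\section{Preliminaries}

\paragraph*{Graphs and realizations}
Fix an instance $(M,d)$ with underlying graph $G=(V,E)$. For $U\subseteq V$, let $M[U]$ be the principal submatrix on $U$. A \emph{realization} of $U$ is a map $p\colon U\to\R^d$ with $\|p_u-p_v\|^2=m_{uv}$ for all edges $uv$ inside $U$. So $(M[U],d)$ is a yes-instance exactly when $U$ has a realization. The term \emph{independent set} always means a set of pairwise non-adjacent vertices.

\paragraph*{Cliques and affine dependencies}
An \emph{affine dependency} of $p\colon U\to\R^d$ is a vector $\mu\in\R^U$ with $\sum_u\mu_u=0$ and $\sum_u\mu_up_u=0$. A point $p_v$ lies in the affine hull of the other points exactly when some affine dependency has $\mu_v=-1$.

\begin{lemma}\label{lem:clique}
Let $C$ be a nonempty clique of $G$. One can decide in polynomial time whether $C$ has a realization. All realizations of $C$ have the same affine dependencies, and these are the solutions of a linear system computable in polynomial time.
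\end{lemma}

\begin{proof}
Fix $o\in C$ and put $\Gamma_{uv}=(m_{ou}+m_{ov}-m_{uv})/2$ for $u,v\in C$. For $p\colon C\to\R^d$, let $Q$ be the matrix with columns $p_u-p_o$. Expanding the squared distances shows that $p$ is a realization if and only if $Q^\T Q=\Gamma$. So a realization exists if and only if $\Gamma$ is positive semidefinite of rank at most $d$, which symmetric Gaussian elimination decides. Since $\ker Q=\ker Q^\T Q$, the affine dependencies of any realization are the solutions of $\sum_u\mu_u=0$ and $\Gamma\mu=0$.
\end{proof}

We may therefore speak of the affine dependencies of a realizable clique.

\section{Compressing partial matrices when $G$ has no large independent set}

In this section we prove Theorem~\ref{thm:main} and derive Corollary~\ref{cor:fpt}.

\mainThm*

\begin{proof}
\textbf{Step 1: selecting vertices.}
We grow a binary tree, initially empty, whose nodes are vertices of $G$. Each vertex $v\in V$ in turn walks down from the root. At a node $u$, it turns right if $uv\in E$ and left otherwise, until it reaches a vacant position. Let $C_v$ consist of $v$ and the nodes where it turned right, and let $I_v$ consist of $v$ and the nodes where it turned left. A vertex is only ever inserted at the end of its own walk, so each node is adjacent to all of its right subtree and to none of its left subtree. Hence $C_v$ is a clique and $I_v$ is an independent set.

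Apply Lemma~\ref{lem:clique} to $C_v$. If $C_v$ has no realization, then neither has $V$, and we report a no-instance. If $C_v$ has an affine dependency $\mu$ with $\mu_v=-1$, we record $\mu$ and \emph{skip} $v$. Otherwise, we \emph{insert} $v$ at the vacant position.

Let $S$ be the set of nodes of the final tree. For $v\in S$, let $\lambda_v\in\R^S$ be the unit vector of $v$. For a skipped vertex $v$, let $\lambda_v\in\R^S$ agree with the recorded dependency on $C_v\setminus\{v\}\subseteq S$ and be zero elsewhere. Given points $(p_u)_{u\in S}$, write $P$ for the matrix having them as columns. By Lemma~\ref{lem:clique}, for every $v\in V$,
\begin{equation}\label{eq:forced}
p_v=P\lambda_v\qquad\text{in every realization $p$ of $S\cup\{v\}$.}
\end{equation}

\begin{claim}\label{cl:size}
$|S|+1\le\binom{d+\alpha+1}{\alpha}$.
\end{claim}

\begin{proof}
Let $v\in S$ and let $p$ be a realization of $C_v$. For each $u\in C_v$, the clique $C_u$ consists of $u$ and the members of $C_v$ above $u$ in the tree. As $u$ was inserted, $p_u$ is outside the affine hull of the points of those members. Hence the points of $C_v$ are affinely independent, and $|C_v|\le d+1$. We also have $|I_v|\le\alpha$. So the path from the root to $v$ has $i\le d$ right turns and $j\le\alpha-1$ left turns. A node is determined by its sequence of turns, and therefore
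\[
|S|\le\sum_{j=0}^{\alpha-1}\sum_{i=0}^{d}\binom{i+j}{j}
=\sum_{j=0}^{\alpha-1}\binom{d+j+1}{j+1}
=\binom{d+\alpha+1}{\alpha}-1.\qedhere
\]
\end{proof}

\noindent\textbf{Step 2: selecting edges.}
With each edge $uv\in E$, associate the equation
\begin{equation}\label{eq:linear}
(\lambda_u-\lambda_v)^\T X\,(\lambda_u-\lambda_v)=m_{uv}.
\end{equation}
It is linear in the $\binom{|S|+1}{2}$ unknown entries of a symmetric matrix $X\in\R^{S\times S}$. Choose a basis among the rows of the augmented matrix of this system. This gives a set $F$ of at most $\binom{|S|+1}{2}+1$ edges such that every equation~\eqref{eq:linear}, including its right-hand side, is a linear combination of the equations of $F$. Let $W$ consist of $S$ and the endpoints of the edges in $F$, and output $M'=M[W]$. By Claim~\ref{cl:size},
\[
|W|\le|S|+2|F|\le(|S|+1)^2+1\le\binom{d+\alpha+1}{\alpha}^2+1.
\]

\begin{claim}\label{cl:equiv}
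$V$ has a realization if and only if $W$ has one.
\end{claim}

\begin{proof}
A realization of $V$ restricts to one of $W$. Conversely, let $p$ be a realization of $W$, and define $q_v=P\lambda_v\in\R^d$ for all $v\in V$. For $X=P^\T P$, the left-hand side of~\eqref{eq:linear} equals $\|q_u-q_v\|^2$. By~\eqref{eq:forced}, $q$ agrees with $p$ on $W$, so this $X$ satisfies the equations of $F$. It therefore satisfies the equations of all edges, which says that $q$ is a realization of $V$.
\end{proof}

For the running time, Step~1 consists of $n$ walks, each followed by Gaussian elimination on matrices with $\Oh(n)$ rows and columns. Since $|S|\le n$, Step~2 is one elimination on a matrix with $\Oh(n^2)$ rows and columns. The total is $\Oh(n^6)$ operations.

Finally, suppose that $M$ excludes a $t$-block pattern. The two halves of an independent set of size $2t$ would form such a pattern, so we may take $\alpha=2t-1$. Since
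\[
\binom{d+\alpha+1}{\alpha}=\prod_{i=1}^{\alpha}\frac{d+1+i}{i}\le(d+2)^{\alpha}\le(d+1)^{2\alpha},
\]
the output has $(d+1)^{\Oh(t)}$ rows.
\end{proof}

To decide the compressed instance we use, as in~\cite{FGRS}, an algorithm from real algebraic geometry. It is needed only for the corollary.

\fptCor*

\begin{proof}
Run the algorithm of Theorem~\ref{thm:main}, and suppose that it outputs $M[W]$. The realizations of $W$ are the real zeros of $\sum(\|p_u-p_v\|^2-m_{uv})^2$, where the sum is over the edges inside $W$. This polynomial has degree at most four and $k=d|W|=(d+1)^{\Oh(\alpha)}$ variables. Whether a real polynomial of degree at most four in $k$ variables has a real zero can be decided with $2^{\Oh(k)}$ arithmetic operations and comparisons~\cite[Theorem~13.13]{BPR}. For the second statement, take $\alpha=2t-1$.
\end{proof}

\section{Concluding remarks and open questions}

The compression preserves more than the answer. By~\eqref{eq:forced} and the proof of Claim~\ref{cl:equiv}, every realization of $W$ extends to exactly one realization of $V$, and the extension is the explicit linear map $p\mapsto(P\lambda_v)_{v\in V}$.

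Our bound is polynomial in $d$ for fixed $\alpha$, and polynomial in $\alpha$ for fixed $d$. Is there a compression to $(d+\alpha)^{\Oh(1)}$ rows, or at least to $(d+t)^{\Oh(1)}$ rows for matrices excluding a $t$-block pattern? Also, like~\cite{FGRS}, we bound the number of entries of the output and not their bit length. We do not know whether integer instances admit a kernel of size polynomial in $\alpha$ for every fixed $d$.

\end{document}
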